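\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,array}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{LE}[THM]{Lemma}
\newtheorem{PR}[THM]{Proposition}
\newtheorem{DE}[THM]{Definition}
\newcounter{claimnb}[THM]
\newtheorem{CLM}[claimnb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A short proof that $4$-wise intersecting binary clutters are non-ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdi, Cornu\'ejols, Huynh and Lee proved that no ideal binary clutter is $4$-wise intersecting. Their proof rests on Jaeger's $8$-flow theorem and on Seymour's decomposition of the binary matroids with the sums of circuits property. We give a short proof that assumes only LP duality and elementary linear algebra. Idealness is used once, to show that a certain set of vectors over $GF(2)$ has no contraction containing all pairwise sums of five vectors. A direct induction then splits this set into three linearly independent sets, which yield four members with empty intersection.
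\end{abstract}

\section{Introduction}

A \emph{clutter} $\mathcal{C}$ over a finite ground set $V$ is a family of subsets of $V$, its \emph{members}, none of which includes another. A \emph{cover} is a subset of $V$ that meets every member. Each weight vector $w\in\mathbb{Z}_+^V$ determines two dual linear programs:
\begin{align*}
(P)\quad&\min\Big\{w^\top x \,:\, \textstyle\sum_{v\in C}x_v\geq 1\ \ \forall C\in\mathcal{C},\ \ x\geq \mathbf{0}\Big\},\\
(D)\quad&\max\Big\{\mathbf{1}^\top y \,:\, \textstyle\sum_{C\ni v}y_C\leq w_v\ \ \forall v\in V,\ \ y\geq \mathbf{0}\Big\}.
\end{align*}
The clutter is \emph{ideal} if, for every such $w$, the minimum in $(P)$ is attained by an integral vector. It is \emph{binary} if each symmetric difference of an odd number of members includes a member. It is \emph{$k$-wise intersecting} if any $k$ or fewer members share an element, while the intersection of all members is empty.

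Abdi, Cornu\'ejols, Huynh and Lee~\cite{ACHL} conjectured that an ideal clutter cannot be $k$-wise intersecting once $k$ is large enough. Their main theorem settles the binary case, with a constant that they showed to be optimal.

\begin{THM}[\cite{ACHL}]\label{main}
Every $4$-wise intersecting binary clutter is non-ideal.
\end{THM}

The proof in~\cite{ACHL} passes from clutters to cuboids, and from there to binary matroids with the sums of circuits property. It then applies Seymour's decomposition theorem for these matroids~\cite{Seymour81}, which depends on his decomposition of regular matroids. The graphic pieces are handled by the $8$-flow theorem~\cite{Jaeger79}, two exceptional pieces are checked by hand, and the results are glued along three kinds of sums. We prove Theorem~\ref{main} without any of these tools.

Our proof goes through a statement about vectors. Throughout, $X$ is a finite vector space over $GF(2)$, $\spn{Z}$ is the span of $Z\subseteq X$, and a \emph{functional} is a linear map to $GF(2)$. Let $E\subseteq X-\{0\}$. For $Z\subseteq E$, the \emph{contraction} $E/Z$ is the set of nonzero vectors in the image of $E$ in $X/\spn{Z}$. We write $E/e$ for $E/\{e\}$. A \emph{triangle} of $E$ is a set of three vectors of $E$ with sum zero.

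\begin{DE}
A \emph{$5$-clique} of $E$ is a set of five vectors of $X$, any two of which have their sum in $E$. The set $E$ is \emph{$K_5$-free} if no contraction of $E$, including $E/\emptyset=E$, has a $5$-clique.
\end{DE}

A contraction of a contraction is a contraction, so contractions of $K_5$-free sets are $K_5$-free.

\begin{THM}\label{three}
Every $K_5$-free set can be partitioned into three linearly independent sets, some possibly empty.
\end{THM}

\paragraph{Earlier work.}
The ten pairwise sums of a $5$-clique form a copy of $M(K_5)$ if the clique is affinely independent, and a copy of the Fano matroid $F_7$ otherwise. So the $K_5$-free sets are the simple binary matroids with no $M(K_5)$ or $F_7$ minor. Walton and Welsh~\cite{WW80} studied colourings of such matroids by decomposition methods. The closest earlier work is that of Kung~\cite{Kung86}, who showed by an elementary argument with \emph{bond graphs} that they have at most $3r-3$ elements in rank $r\geq 2$, and deduced a bound on their critical exponent. Theorem~\ref{three} follows from Kung's bound and Edmonds' covering theorem~\cite{Edmonds65}, so its statement is not new. These two theorems could also be combined with the reductions of~\cite{ACHL} to prove Theorem~\ref{main}, though we have not seen this recorded. The proof below needs neither theorem, nor the theory of cuboids.

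We borrow several ideas. Lemma~\ref{two} is due to Albar, Gon\c{c}alves and Ram\'irez Alfons\'in~\cite{AGR}, who derive it from the decomposition of regular matroids. For graphs it follows by applying a theorem of Dirac~\cite{Dirac52} to the neighbourhood of a vertex (see~\cite{Nevo07,AGR}). The graph that replaces this neighbourhood in our proof is a bond graph in the spirit of~\cite{Kung86}. Contracting an element that lies in at most two triangles, and then undoing the contraction, follows Nevo's use~\cite{Nevo07} of Whiteley's vertex splitting~\cite{Whiteley90} in rigidity theory. In \S\ref{sec:clutters}, deleting a maximal set of elements is the first step of~\cite{ACHL}, and our weights come from the familiar fractional point $\frac23\mathbf{1}$ for $K_5$ and $F_7$ (see~\cite{BG86}). Turning three independent sets into three functionals is Jaeger's idea~\cite{Jaeger79}.

Three things make the proof short. Lemma~\ref{coset} supplies an independent set that behaves like the edges at a vertex, so that the argument for graphs applies with no case analysis. A one-step exchange replaces both the counting bound and the covering theorem. Finally, $K_5$-freeness is read off from a single instance of $(D)$.

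\subsection{Paper outline}

\begin{center}
\begin{tabular}{|m{0.5cm}|m{12.5cm}|}
\hline
\S\ref{sec:vectors} & We find a vector in at most two triangles, and prove Theorem~\ref{three} by contracting it.\\
\hline
\S\ref{sec:clutters} & We attach a $K_5$-free set to an ideal binary clutter, and prove Theorem~\ref{main}.\\
\hline
\S\ref{sec:apps} & We recover quarter-integral packings of value two, and the $8$-flow theorem.\\
\hline
\end{tabular}
\end{center}

\section{Three independent sets}\label{sec:vectors}

In this section, we prove Theorem~\ref{three}.

\subsection{Linked subspaces}

The subspaces of $X$ that are \emph{linked} for $E$ are defined recursively. For each $e\in E$, the subspace $\spn{e}$ is linked. If $U$ is linked and $\{a,b,c\}$ is a triangle of $E$ with $a\in U$ and $b,c\notin U$, then $U+\spn{b}=U+\spn{c}$ is linked.

\begin{LE}\label{coset}
Let $E$ be $K_5$-free, let $W$ be linked for $E$, and let $x\in X-W$. Then $E\cap(x+W)$ is linearly independent.
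\end{LE}
\begin{proof}
We use induction on $\dim W$, for all $E$ at once. If $\dim W=1$, the set has at most two vectors, both nonzero, so it is independent. Otherwise $W=U+\spn{b}$, with $U$ and $\{a,b,c\}$ as in the definition. Suppose that a nonempty set $K\subseteq E\cap(x+W)$ has sum zero.

Let $\pi:X\to X/\spn{b}$ be the quotient map. It is injective on $U$, so $\pi(W)=\pi(U)$ is linked for $E/b$ and has smaller dimension than $W$. Also $\pi(x)\notin\pi(W)$, because $b\in W$. By induction, the set $\pi(K)\subseteq (E/b)\cap(\pi(x)+\pi(W))$ is independent. As $\sum_{z\in K}\pi(z)=0$, each vector of $\pi(K)$ must have both of its preimages in $K$. In other words, $K+b=K$.

By symmetry $K+c=K$, and hence $K+a=K$. For any $z\in K$, the vectors $0,z,z+a,z+b,z+c$ now form a $5$-clique of $E$, a contradiction.
\end{proof}

\subsection{A vector in at most two triangles}

We need the classical fact that minimum degree three forces a $K_4$ minor. We include a proof for completeness.

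\begin{LE}[\cite{Dirac52}]\label{dirac}
A nonempty simple graph $G$ of minimum degree at least three has four disjoint nonempty vertex sets, each inducing a connected subgraph, with an edge between any two of them.
\end{LE}
\begin{proof}
We may assume that $G$ is connected. Choose a maximal nonempty vertex set $R$ such that $G[R]$ is connected and $H:=G-R$ contains a circuit $Q$; a single vertex has these two properties. Let $N\neq\emptyset$ be the set of vertices of $H$ with a neighbour in $R$. By maximality, $H-v$ is a forest for every $v\in N$, so $Q$ passes through all of $N$. Fix $v\in N$. The forest $H-v$ has at least two vertices, so it has two vertices of degree at most one. Both lie in $N$, and so $|N|\geq 3$. Take $R$ together with three paths that partition the vertices of $Q$ and each meet $N$.
\end{proof}

\begin{LE}[\cite{AGR}]\label{two}
Every nonempty $K_5$-free set $E$ has a vector that lies in at most two triangles.
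\end{LE}
\begin{proof}
Suppose that every vector of $E$ lies in at least three triangles. Let $W$ be a linked subspace of largest dimension. The span of a triangle is linked, so $\dim W\geq 2$. Thus $W=U+\spn{b}$ for some linked $U$ and some $b\in E-U$. The set $S:=E\cap(b+U)$ is nonempty, and it is independent by Lemma~\ref{coset}. Let $G$ be the graph on $S$ in which $x,y$ are adjacent when $x+y\in E$.

By the choice of $W$, no triangle has exactly one vector in $W$. So every triangle through a vector $x\in S$ lies in $W$. As $U$ is a hyperplane of $W$, such a triangle has the form $\{x,y,x+y\}$ with $y\in S$. Therefore $G$ has minimum degree at least three. Let $S_1,\dots,S_4$ be the sets given by Lemma~\ref{dirac}, and let
$$Z:=\{x+y \,:\, xy\text{ is an edge of $G$ with both ends in the same }S_i\}\subseteq E.$$
Since $G[S_i]$ is connected, all vectors of $S_i$ have the same image $s_i$ in $X/\spn{Z}$. Since $S$ is independent, for each $i$ there is a functional equal to $1$ on $S_i$ and to $0$ on $S-S_i$. These functionals vanish on $Z$, so $0,s_1,\dots,s_4$ are distinct. Each $s_i$ is the image of a vector of $E$. So is $s_i+s_j$ for $i\neq j$, because an edge joins $S_i$ and $S_j$. Hence $\{0,s_1,\dots,s_4\}$ is a $5$-clique of $E/Z$, a contradiction.
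\end{proof}

\subsection{Proof of Theorem~\ref{three}}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $E$ be $K_5$-free. We use induction on $|E|$, the empty set being trivial. By Lemma~\ref{two}, some $e\in E$ lies in at most two triangles. Partition $E/e$ into three independent sets, and choose one preimage in $E$ for each vector of $E/e$. This gives three disjoint sets $J_1,J_2,J_3\subseteq E$. Whichever preimages are chosen, each $J_i$ is independent and $e\notin\spn{J_i}$.

The vectors left over are $e$ and one further vector from each triangle through $e$. Call these triangles $\{e,a,a'\}$ and $\{e,b,b'\}$, where $a,b$ are the chosen preimages. (If there are fewer than two, ignore the missing vectors below.) Number the sets so that $a\in J_1$ and $b\in J_1\cup J_2$.

Since $b+b'=e\notin\spn{J_2}$, at most one of $b,b'$ lies in $\spn{J_2}$. If $b\in J_2$, it follows that $b'\notin\spn{J_2}$. If $b\in J_1$, we can arrange that $b'\notin\spn{J_2}$ by exchanging the roles of $b$ and $b'$ if necessary, which changes only $J_1$. Moreover $a'\notin\spn{J_1}$, because $a\in J_1$ and $a+a'=e\notin\spn{J_1}$. So $J_1\cup\{a'\}$, $J_2\cup\{b'\}$ and $J_3\cup\{e\}$ are independent, and they partition $E$.
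\end{proof}

\section{Ideal binary clutters}\label{sec:clutters}

In this section, we prove Theorem~\ref{main}. We identify subsets of $V$ with their incidence vectors in $GF(2)^V$.

\subsection{From a clutter to a $K_5$-free set}

\begin{PR}\label{vectors}
Let $\mathcal{C}$ be an ideal binary clutter over $V$ whose members are nonempty, and suppose that $\mathcal{C}\neq\emptyset$ and no element lies in every member. Then there exist $\sigma\in GF(2)^V$, a space $X$, and vectors $e_v\in X$ for $v\in V$, such that
\begin{enumerate}
\item for every functional $f$ on $X$, the set $p^f:=(\sigma_v+f(e_v):v\in V)$ includes a member,
\item $\sigma_v=0$ whenever $e_v=0$, and
\item $E:=\{e_v:v\in V\}-\{0\}$ is $K_5$-free.
\end{enumerate}
\end{PR}
\begin{proof}
Let $A\subseteq GF(2)^V$ be the affine hull of $\mathcal{C}$, which consists of the sums of an odd number of members. As $\mathcal{C}$ is binary, every point of $A$ includes a member. For $I\subseteq V$, let $A_I:=\{p\in A:p_v=0\ \ \forall v\in I\}$. Call $I$ \emph{admissible} if for every $v\in V$ some $p\in A_I$ has $p_v=0$. The empty set is admissible by hypothesis. Let $I$ be a maximal admissible set.

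Pick $\sigma\in A_I$. Form a matrix whose rows are a basis of the linear space $A_I+\sigma$, let $e_v$ be its column indexed by $v$, and let $X$ be the span of the columns. Then $f\mapsto p^f$ is a bijection from the functionals on $X$ to $A_I$. This gives (1), and admissibility gives (2). By (2) and the maximality of $I$, we have $e_v=0$ if and only if $v\in I$.

\begin{CLM}\label{pair}
For every $e\in E$ there are $u,v\in V$ with $e_u=e_v=e$ and $\sigma_u\neq\sigma_v$.
\end{CLM}
\begin{cproof}
Let $e=e_v$, so that $v\notin I$. As $I\cup\{v\}$ is not admissible, there is $u\in V$ such that
$$\{f:p^f_v=0\}\subseteq\{f:p^f_u=1\}.$$
The left side contains exactly half of the functionals, since $e_v\neq 0$. In particular $u\notin I$, so $e_u\neq 0$ and the right side also contains exactly half. Thus the two sides are equal, that is, $\sigma_u+\sigma_v+f(e_u+e_v)=1$ for all $f$. The claim follows.
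\end{cproof}

To prove (3), fix $Z\subseteq E$. For $x\in X$, let $d(x):=0$ if $x\in\spn{Z}$, and $d(x):=2$ otherwise. Define $w\in\mathbb{Z}_+^V$ by
$$w_v:=\begin{cases} d(e_v)&\text{if }\sigma_v=0,\\ 3-d(e_v)&\text{if }\sigma_v=1.\end{cases}$$

\begin{CLM}\label{weight}
Every cover has weight at least $3$.
\end{CLM}
\begin{cproof}
Suppose that a cover $B$ has weight at most $2$. By (1), $B$ meets every $p^f$. In particular it meets $p^0=\sigma$, so it has an element of odd weight. Hence $B$ consists of elements of weight $0$, for which $\sigma_v=0$ and $e_v\in\spn{Z}$, and at most two elements of weight $1$, for which $\sigma_v=1$ and $e_v\notin\spn{Z}$. Two nonzero vectors of $X/\spn{Z}$ are either equal or independent. So some functional $f$ vanishes on $\spn{Z}$ and has $f(e_v)=1$ for each $v\in B$ of weight $1$. Then $p^f$ is disjoint from $B$, a contradiction.
\end{cproof}

As $\mathcal{C}$ is ideal, Claim~\ref{weight} shows that $(P)$ has optimal value at least $3$. By LP duality and scaling, $(D)$ has a feasible solution $y$ with $\mathbf{1}^\top y=3$. Since $w$ vanishes on $I$, every member $C$ with $y_C>0$ lies in $A_I$, and so equals $p^f$ for a unique $f$. We may therefore regard $y$ as a weighting of the functionals, of total weight $3$.

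Let $e\in E$. The constraints of $(D)$ at the two elements given by Claim~\ref{pair} read
$$y\{f:f(e)=1\}\leq d(e)\qquad\text{and}\qquad y\{f:f(e)=0\}\leq 3-d(e).$$
The left sides add up to $3$, so both hold with equality. Taking $e\in Z$, we see that every functional of positive weight vanishes on $Z$, and so is a functional on $X/\spn{Z}$. Taking $e\in E-\spn{Z}$, we see that for each vector of $E/Z$, the functionals equal to $1$ on it have total weight $2$.

Suppose that $E/Z$ has a $5$-clique. Each of its ten pairs is separated by functionals of total weight $2$, whereas one functional separates at most $2\cdot 3=6$ pairs. Hence $10\cdot 2\leq 6\cdot 3$, which is false. This proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\mathcal{C}$ is ideal, binary and $4$-wise intersecting. Then Proposition~\ref{vectors} applies. By Theorem~\ref{three}, the resulting set $E$ has a partition into independent sets $J_1,J_2,J_3$. Let $f_i$ be a functional equal to $1$ on $J_i$. If $\sigma_v=0$, then $p^0$ avoids $v$. If $\sigma_v=1$, then $e_v\neq 0$, so $e_v\in J_i$ for some $i$, and $p^{f_i}$ avoids $v$. Thus $p^0,p^{f_1},p^{f_2},p^{f_3}$ have empty intersection. Each of them includes a member, so some four or fewer members share no element, a contradiction.
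\end{proof}

\section{Two applications}\label{sec:apps}

We close with two known results that come out of the same argument. The first was obtained in~\cite{ACHL} by way of projective geometries.

\begin{THM}[\cite{ACHL}]
If $\mathcal{C}$ is as in Proposition~\ref{vectors}, then $(D)$ with $w=\mathbf{1}$ has a $\frac14$-integral feasible solution of value two.
\end{THM}
\begin{proof}
Take $f_1,f_2,f_3$ as in \S\ref{sec:clutters}. For each of the eight triples $t\in GF(2)^3$, add weight $\frac14$ to a member included in $p^f$, where $f=t_1f_1+t_2f_2+t_3f_3$. An element $v$ lies in exactly four of these eight sets $p^f$ if $e_v\neq0$, and in none if $e_v=0$.
\end{proof}

The second is the $8$-flow theorem, which is an ingredient of the original proof and a consequence of ours. Here a \emph{cycle} is an edge set in which every vertex has even degree.

\begin{THM}[\cite{Jaeger79}]
The edge set of a bridgeless graph is the union of three cycles.
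\end{THM}
\begin{proof}
Take a matrix whose rows are a basis of the cycle space. Its columns are nonzero and represent a cographic matroid. Minors of cographic matroids are cographic, while $M(K_5)$ and $F_7$ are not, so the set of columns is $K_5$-free. By Theorem~\ref{three}, there are three functionals such that every column has value $1$ under at least one of them. Each functional, evaluated on the columns, gives a vector of the row space, that is, a cycle.
\end{proof}

\end{document}
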